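\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,float}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\Agr}{\mathrm{Agr}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{Proximity Gaps and Correlated Agreement up to Capacity for All
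Reed--Solomon Codes from a Few Random Combinations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Proximity gaps and correlated agreement guarantee that a random linear
combination of words is close to a code only when the words are jointly close
to it. They govern the query complexity of FRI and related proof systems, where
one wants them for Reed--Solomon codes of rate $R$ at radii near the capacity
$1-R$. In large characteristic this was recently achieved by list-decoding
methods. In characteristic two, both list decoding and proximity gaps can fail
beyond the Johnson radius.

We show that this obstruction disappears when a constant number of random
combinations must agree with the code on a common set. For every Reed--Solomon
code of length $n$, over every field $\F_q$ and on every evaluation set, $t$
independent random combinations have mutual correlated agreement at radius
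$\frac{s}{s+2}(1-R)$ with error at most $n/(Rq^{t-s+1})$, for all $2\le s\le t$.
Hence $O(1/\varepsilon)$ combinations reach radius $1-R-\varepsilon$.
Equivalently, one combination of words over $\F_q$ suffices if its coefficients
come from $\F_{q^t}$. The proof is linear algebra on syndromes and error
locators. It uses no list-size bound, and it covers codes whose lists are
superpolynomial.

As a consequence, FRI is sound up to radius $1-R-\varepsilon$ in every
characteristic once its folding challenges are replaced by random matrices. We
also prove a version for algebraic geometry codes over constant-size fields, and
we show that for any linear code over a large field, two combinations suffice up
to the full list-decoding radius.
\end{abstract}

\section{Introduction}

Code-based proof systems repeatedly replace several words by a random linear
combination, and then test only the combination. This step is sound when the
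code has a proximity gap~\cite{RVW13,BCIKS23}. The strongest form in use is
\emph{mutual correlated agreement}~\cite{ACFY25}. It says that, with high
probability, every large set of coordinates on which the combination agrees with
a codeword is also a set on which each input agrees with a codeword.

If this holds at relative radius $\rho$, each query of a protocol such as
FRI~\cite{BBHR18} contributes $\log_2\frac1{1-\rho}$ bits of soundness. For a
Reed--Solomon code of rate $R$, moving from the Johnson radius $1-\sqrt R$ to
the capacity $1-R$ therefore halves the number of queries. How far one can go is
a central question of the Proximity Prize~\cite{ABF26}.

The known answers follow the list-decoding behavior of the code. When the
characteristic exceeds the dimension, Reed--Solomon codes are list decodable up
to capacity~\cite{BCPZZ26}, and the same method gives mutual correlated
agreement at radius $1-R-\varepsilon$ with $n^{O_\varepsilon(1)}$ exceptional
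challenges~\cite{Jer26,HKS26}. In small characteristic, lists can be
superpolynomial just beyond the Johnson radius~\cite{AGG26,DKTZ26,Zhu26}, and no
polynomial bound on the number of exceptional challenges holds in
general~\cite{DKTZ26}. Yuan and Zhu~\cite{YZ26} asked whether list decoding is
needed at all to prove a proximity gap, and they gave direct syndrome arguments
for random codes. We take up this question for an arbitrary fixed Reed--Solomon
code.

In many proof systems the evaluation set lies in a small field $\F_q$, while the
combined word takes values in an extension $\F_{q^t}$. Such a word is a stack of
$t$ words over $\F_q$, and it is close to the code only if all $t$ of them agree
with codewords on \emph{one common set}. We study the case where these $t$ words
are independent random $\F_q$-combinations of the inputs. For inputs over
$\F_q$, this is the usual combination with independent coefficients from
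$\F_{q^t}$. For inputs over $\F_{q^t}$, it amounts to multiplying each input by
a random $t\times t$ matrix in place of a random field element. The combined
word has the same size either way.

We prove that with $t=O(1/\varepsilon)$, every Reed--Solomon code has mutual
correlated agreement in this sense at radius $1-R-\varepsilon$. There is no
condition on the characteristic, the evaluation set, or the block length.

\subsection{Related Work}

For a single combination, Reed--Solomon codes have proximity gaps up to the
Johnson radius over every field~\cite{BCIKS23,BCHKS25}. The results beyond that
radius for arbitrary evaluation sets~\cite{Jer26,DKT26,HKS26} build on the
hidden-derivative method of~\cite{BCPZZ26} and need large characteristic.
Capacity is also reached by subspace-design codes, random linear codes and
random Reed--Solomon codes~\cite{GG25,YZ26,GGSW26}. Algebraic geometry codes are
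studied in~\cite{LXYZ26}. For a general linear code of relative distance
$\delta$, the known radius is $1-(1-\delta)^{1/3}$~\cite{BGKS20,BCGM26}, and
list decodability at radius $\rho$ gives radius
$1-\sqrt{1-\rho}$~\cite{GCXK25}.

On the negative side, a single-combination proximity gap with small enough error
implies list decodability of Reed--Solomon codes~\cite{CS25,BCHKS25}. This ties
the two problems together. Even over prime fields, the number of exceptional
challenges can be $2^{\Omega(1/\varepsilon)}$ at distance $\varepsilon$ from
capacity~\cite{KKH26}.

Other ways of combining words have been used to lower the error.
Ligero~\cite{AHIV17} repeats the combination over small fields. Polygero~\cite{FS26}
uses random polynomial coefficients of degree $\Omega(n/\log q)$, and Chiesa,
Weissenberg, Yogev and Zheng~\cite{CWYZ26} use coefficients of degree one to
remove a factor $n$ from the error in the Johnson regime. We use repeated
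combinations to enlarge the radius.

Our proof draws on several older ideas. Common error locators come from the
decoding of interleaved Reed--Solomon codes~\cite{BKY03,SSB09}, which reaches
radius $\frac s{s+1}(1-R)$ for $s$ words when the error values are
\emph{random}. That analysis does not apply here, because our errors come from a
space chosen by an adversary. Analyzing a decoder at a generic combination is
the strategy of~\cite{BCIKS23}. Lemma~\ref{lem:tangent} is a classical fact
about spaces of matrices of bounded rank~\cite{Fla62}, and we use it in the
spirit of the Grauert--M\"ulich theorem. In the language of commutative algebra,
Theorem~\ref{thm:generic} concerns generic quotients of level algebras, a
subject studied in~\cite{Iar04,Zan05}. The symmetry argument in
Lemma~\ref{lem:amplify} resembles the sampling lemma of~\cite{GW01}.

\subsection{Overview of Our Approach and Contributions}

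\paragraph{Reed--Solomon codes.}
A tuple of words may have superpolynomially many maximal agreement sets, so we
do not enumerate them. All of them are determined by one linear space, the space
of polynomials that solve the key equations of all the words. We call it the
\emph{locator space}. The proof has three steps.

First, we show that $s$ generic combinations have the same locator space as the
inputs. A common locator of the combinations yields two low-degree polynomial
relations among their syndromes, with no common root. Genericity lets us perturb
each relation in the direction of any input word, and B\'ezout's identity then
shows that the locator works for that word. Second, equality of locator spaces
is certified by one minor of degree less than $n$, so it holds for random
combinations with probability at least $1-n/q$. Third, a symmetry argument shows
that each further combination divides the error by $q$.

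\begin{thm}[Informal]\label{thm:intro-rs}
Let $\cC$ be any Reed--Solomon code of length $n$ and rate $R$ over any field
$\F_q$. Let $0<\varepsilon<1-R$ and $t\ge s=\lceil 2/\varepsilon\rceil$. For any
number of input words, $t$ random combinations have exactly the same common
agreement sets of size at least $(R+\varepsilon)n$ as the inputs, except with
probability $n/(Rq^{t-s+1})$.
\end{thm}

The precise statement is Theorem~\ref{thm:rs}. On the evaluation sets used in
FRI, the number of combinations is optimal up to a factor $O_R(\log q)$
(Proposition~\ref{prop:lower}).

\begin{rmk}[Comparison with the list-decoding route]
There are Reed--Solomon codes of rate $1/4$ with $q=n$ that have
$n^{\Omega(\log n)}$ codewords in a ball of relative radius
$1/2+o(1)$~\cite[Theorem~1.1]{AGG26}. For these codes, Theorem~\ref{thm:rs} with
$s=5$ and $t=6$ gives radius $15/28>1/2$ and error at most $3/q$. Thus our
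conclusion holds at radii where list decoding fails.
\end{rmk}

\paragraph{FRI.}
The theorem applies to each folding round of FRI when the prover's symbols are
viewed as vectors in $\F_q^t$ and are folded by random matrices.

\begin{thm}[Informal]
On multiplicative and on binary additive domains, FRI with matrix folding
accepts a word that is $(1-R-\varepsilon)$-far from the code with probability at
most $2^{-\lambda}$. It uses
$\lceil(\lambda+1)/\log_2\frac1{R+\varepsilon}\rceil$ query repetitions and
symbols of $\lambda+O(\varepsilon^{-1}\log q)$ bits.
\end{thm}

\paragraph{Other linear codes.}
The same perturbation argument works on curves, in every characteristic. Over a
fixed field of square size $q$ it reaches radius
$1-R-\varepsilon-7/(\sqrt q-1)$ with $O(\varepsilon^{-1}\log_q n)$ combinations
(Section~\ref{sec:ag}). For an arbitrary linear code with $q\ge 2n$ and list
size $L$ at radius $\rho$, two combinations have error at most $2L/q$ at the
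same radius $\rho$ (Section~\ref{sec:list}). This avoids the square-root loss
in~\cite{GCXK25}.

\begin{rmk}[Scope]
We do not improve the bounds for a single scalar combination of words that
already take values in the challenge field. By~\cite{DKTZ26}, the analogue of
Theorem~\ref{thm:intro-rs} is false there. Accordingly, our FRI theorem concerns
matrix folding and not the unmodified protocol. We also prove no list-size
bound, so protocol steps that take a union bound over a list, such as
out-of-domain sampling, still need one.
\end{rmk}

\section{Preliminaries}

\subsection{General Notation}

Let $D$ be a set of $n$ coordinates and let $\cC\subseteq\F_q^D$ be a linear
code. We write a tuple of words $\bu_1,\dots,\bu_m$ as the rows of a matrix
$U\in\F_q^{m\times D}$. We write $\K$ for the algebraic closure of $\F_q$, and
$\cP_j$ for the space of polynomials of degree at most $j$ over the field under
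discussion, with $\cP_{-1}=\{0\}$. The degree of a vector of polynomials is the
largest degree of an entry.

\begin{defn}[Agreement sets]
A set $S\subseteq D$ \emph{explains} a word if the word agrees with some
codeword on $S$. It explains $U$ if it explains every row of $U$. For an integer
$E\ge0$, let
\[
\Agr_E(U):=\{S\subseteq D:\ |S|\ge n-E,\ S\text{ explains }U\}.
\]
\end{defn}

This family depends only on the row space of $U$, and it shrinks when the row
space grows. In particular $\Agr_E(U)\subseteq\Agr_E(AU)$ for every matrix $A$.
If $S$ does not explain $U$, then
\[
V_S:=\{\mathbf a\in\F_q^m:\ S\text{ explains }\mathbf aU\}
\]
is a proper subspace of $\F_q^m$.

We will use the following classical lemma twice.

\begin{lemma}\label{lem:tangent}
Let $B,B'$ be matrices of the same size over $\K$ such that
$\rank(B+zB')\le\rank(B)$ for all $z\in\K$. If $\mathbf v^\top B=0$ and
$B\mathbf w=0$, then $\mathbf v^\top B'\mathbf w=0$. Equivalently, $B'$ maps the
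kernel of $B$ into the image of $B$.
\end{lemma}

\begin{proof}
We may assume $\mathbf v,\mathbf w\ne0$. Let $h=\rank(B)$. Choose bases in which
$B=\left(\begin{smallmatrix}I_h&0\\0&0\end{smallmatrix}\right)$ and
$\mathbf v,\mathbf w$ are the basis vectors of index $h+1$. The leading minor of
order $h+1$ of $B+zB'$ is a polynomial in $z$ with linear coefficient
$\mathbf v^\top B'\mathbf w$. It vanishes on the infinite field $\K$, so it is
zero.
\end{proof}

\subsection{Random combinations and the correlated-agreement property}

\begin{defn}[Error of $t$ combinations]
A matrix $A\in\F_q^{t\times m}$ is \emph{bad} for $U$ if
$\Agr_E(AU)\ne\Agr_E(U)$. Define
\[
\err_t(\cC,E):=\sup_{m\ge1}\ \max_{U\in\F_q^{m\times D}}\
\Pr_{A\in\F_q^{t\times m}}[A\text{ is bad for }U],
\]
where $A$ is uniformly random.
\end{defn}

For $t=1$ this is the usual mutual-correlated-agreement error for independent
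uniform coefficients, with no loss in the radius. Several combinations can be
packed into one over an extension field.

\begin{lemma}\label{lem:extension}
Let $U\in\F_q^{m\times D}$ and $A\in\F_{q^b}^{s\times m}$. Let
$\widetilde A\in\F_q^{sb\times m}$ be obtained by expanding each row of $A$ in a
fixed basis of $\F_{q^b}$ over $\F_q$. Then $S$ explains $AU$ with respect to
the $\F_{q^b}$-span of $\cC$ if and only if $S$ explains $\widetilde AU$ with
respect to $\cC$. If $A$ is uniform, so is $\widetilde A$.
\end{lemma}

\begin{proof}
The words explained by $S$ are the solutions of a linear system with
coefficients in $\F_q$. A word over $\F_{q^b}$ solves it if and only if each of
its $b$ components does. The map $A\mapsto\widetilde A$ is a bijection.
\end{proof}

The next lemma turns any nontrivial error bound into a small one.

\begin{lemma}\label{lem:amplify}
If $\err_s(\cC,E)\le\eta<1$, then
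$\err_t(\cC,E)\le\frac{\eta}{1-\eta}\,q^{s-t}$ for every $t\ge s$.
\end{lemma}

\begin{proof}
Fix $U$. Write $A_{\le s}$ for the first $s$ rows of $A\in\F_q^{t\times m}$, and
let $\mathcal E$ be the set of matrices $A$ such that
\[
\Agr_E(A_{\le s}U)=\Agr_E(AU)\ne\Agr_E(U).
\]
For $A$ to lie in $\mathcal E$, the matrix $A_{\le s}$ must be bad, which has
probability at most $\eta$. Given a bad $A_{\le s}$, fix one set
$S\in\Agr_E(A_{\le s}U)\setminus\Agr_E(U)$. The other $t-s$ rows must then lie
in the proper subspace $V_S$. Hence $\Pr[A\in\mathcal E]\le\eta q^{s-t}$.

Now fix a bad $A$. By the hypothesis applied to the tuple $AU$, a uniform
$B\in\F_q^{s\times t}$ satisfies $\Agr_E(BAU)=\Agr_E(AU)$ with probability at
least $1-\eta$. This equality persists if the row space of $B$ is enlarged.
Enlarge it to a random $s$-dimensional subspace containing it. By symmetry the
result is a uniform $s$-dimensional subspace of $\F_q^t$, and so is the row
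space of $G_{\le s}$ for a uniform $G\in\mathrm{GL}_t(\F_q)$. Since
$\Agr_E(GAU)=\Agr_E(AU)$, we get $\Pr_G[GA\in\mathcal E]\ge1-\eta$.

If $A$ is uniform and independent of $G$, then $GA$ is uniform. Therefore
$(1-\eta)\Pr[A\text{ is bad}]\le\Pr[GA\in\mathcal E]\le\eta q^{s-t}$.
\end{proof}

\section{Correlated Agreement of Reed--Solomon Codes}\label{sec:rs}

Let $D\subseteq\F_q$ and $1\le k<n$, and let $\cC=\RS(D,k)$ consist of the
evaluations on $D$ of the polynomials of degree less than $k$. Throughout this
section,
\[
R:=k/n,\qquad r:=n-k,\qquad 0\le E<r,\qquad \Delta:=r-E\ge1.
\]
For $x\in D$ let $\nu_x:=\prod_{x'\in D\setminus\{x\}}(x-x')^{-1}$. We regard
the syndrome of a word $\bu$ as the linear functional
\[
\sigma_{\bu}(f):=\sum_{x\in D}\nu_x\,\bu(x)f(x),\qquad f\in\cP_{r-1}.
\]
The standard parity checks of a Reed--Solomon code say that $\bu\in\cC$ if and
only if $\sigma_\bu=0$.

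\begin{defn}[Locator space]
For a set $\Sigma$ of linear functionals on $\cP_{r-1}$, let
\[
\Loc(\Sigma):=\{\Lambda\in\cP_E:\ \sigma(\Lambda h)=0
\text{ for all }\sigma\in\Sigma\text{ and }h\in\cP_{\Delta-1}\}.
\]
We write $\Loc(U)$ when $\Sigma$ consists of the syndromes of the rows of $U$.
\end{defn}

A locator is not required to have its roots in $D$, so $\Loc(U)$ is a linear
space. It nevertheless determines all the agreement sets.

\begin{lemma}\label{lem:locator}
If $\Loc(U)=\Loc(U')$, then $\Agr_E(U)=\Agr_E(U')$.
\end{lemma}

\begin{proof}
Let $S=D\setminus Z$ with $|Z|\le E$, and put $\Lambda_Z:=\prod_{x\in Z}(X-x)$.
The number $\nu_x\Lambda_Z(x)$ is zero for $x\in Z$, and it equals
$\prod_{x'\in S\setminus\{x\}}(x-x')^{-1}$ for $x\in S$. By the parity checks of
$\RS(S,k)$, the set $S$ explains $\bu$ if and only if $\sigma_\bu$ vanishes on
$\Lambda_Z\cP_{r-1-|Z|}$. The space $\cP_{r-1-|Z|}$ is spanned by products of an
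element of $\cP_{E-|Z|}$ and an element of $\cP_{\Delta-1}$. Hence $S$ explains
$U$ if and only if $\Lambda_Z\cP_{E-|Z|}\subseteq\Loc(U)$.
\end{proof}

We need two facts about polynomials. The first produces two short relations
modulo a locator.

\begin{lemma}\label{lem:relations}
Let $s\ge2$, let $\Lambda\in\K[X]$ have degree $E$, and let
$N_1,\dots,N_s\in\K[X]$. The module
\[
\mathcal M:=\Bigl\{\bp\in\K[X]^s:\ \sum_{j=1}^s p_jN_j\equiv0\pmod\Lambda\Bigr\}
\]
contains nonzero vectors $\bp^{(1)},\bp^{(2)}$ of degrees $d_1\le d_2$ such that
$d_1+d_2\le2E/s$ and the $2s$ entries of these vectors have no common root.
\end{lemma}

\begin{proof}
The module $\mathcal M$ contains $\Lambda\K[X]^s$, so it is free of rank $s$.
The quotient $\mathcal Q:=\K[X]^s/\mathcal M$ is isomorphic to an ideal of
$\K[X]/(\Lambda)$. Hence $\dim_\K\mathcal Q\le E$, and $\mathcal Q$ is generated
by one element as a $\K[X]$-module.

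Choose a basis $\bp^{(1)},\dots,\bp^{(s)}$ of $\mathcal M$ whose degrees
$d_1\le\dots\le d_s$ have the smallest possible sum. The leading coefficient
vectors are linearly independent, because a dependence would let us lower the
degree of a basis vector of largest degree occurring in it. Therefore
\[
d_1+\dots+d_s=\deg\det\bigl(\bp^{(1)},\dots,\bp^{(s)}\bigr)
=\dim_\K\mathcal Q\le E,
\]
which gives $d_1+d_2\le2E/s$.

For $\xi\in\K$ we have
\[
\K^s/\mathrm{span}\{\bp^{(1)}(\xi),\dots,\bp^{(s)}(\xi)\}
\cong\mathcal Q/(X-\xi)\mathcal Q.
\]
The right side has dimension at most one, since $\mathcal Q$ has one generator.
So at most one of the $s$ vectors $\bp^{(i)}(\xi)$ is zero.
\end{proof}

The second fact is B\'ezout's identity with degree bounds.

\begin{lemma}\label{lem:bezout}
Let $\bp^{(1)},\bp^{(2)}\in\K[X]^s$ be nonzero vectors of degrees $d_1\le d_2$
whose entries have no common root. If $d_1+d_2\le\Delta$, then
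\[
\cP_{\Delta-1}=\sum_{i=1}^2\sum_{j=1}^s p^{(i)}_j\,\cP_{\Delta-1-d_i}.
\]
\end{lemma}

\begin{proof}
Let $J\subseteq\cP_{\Delta-1}$ be the right side, and let $f$ be an entry of
$\bp^{(1)}$ of degree exactly $d_1$. Then $J$ contains $f\cP_{\Delta-1-d_1}$,
which is the kernel of the reduction map $\cP_{\Delta-1}\to\K[X]/(f)$. It
remains to show that $J$ maps onto $\K[X]/(f)$.

For $i=1,2$ we have $\Delta-1-d_i\ge d_1-1$, so $\cP_{\Delta-1-d_i}$ maps onto
$\K[X]/(f)$. The image of $J$ is therefore the ideal generated by all the
entries $p_j^{(i)}$. They have no common root, so this ideal is the whole ring.
\end{proof}

We now prove the main deterministic step. The dimension of $\Sigma$ plays no
role in it.

\begin{thm}\label{thm:generic}
Let $s\ge2$ and $E<\frac{s}{s+2}(r+1)$. Every $\K$-linear space $\Sigma$ of
functionals on $\cP_{r-1}$ contains elements $\sigma_1,\dots,\sigma_s$ such that
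\[
\Loc(\{\sigma_1,\dots,\sigma_s\})=\Loc(\Sigma).
\]
\end{thm}

\begin{proof}
For $\boldsymbol\sigma=(\sigma_1,\dots,\sigma_s)\in\Sigma^s$ and
$0\le\ell\le r-1$, consider the bilinear form
\[
B_\ell(\boldsymbol\sigma):\ \cP_\ell^{\,s}\times\cP_{r-1-\ell}\to\K,\qquad
(\bp,\Theta)\mapsto\sum_{j=1}^s\sigma_j(p_j\Theta).
\]
It depends linearly on $\boldsymbol\sigma$. For each $\ell$, the rank attains
its maximum on a nonempty Zariski-open subset of $\Sigma^s$. Fix
$\boldsymbol\sigma$ in the intersection of these finitely many subsets. Let
$\Lambda$ be a nonzero element of $\Loc(\{\sigma_1,\dots,\sigma_s\})$. We must
show that $\Lambda\in\Loc(\Sigma)$, since the other inclusion is trivial.

\emph{Step 1: we may assume $\deg\Lambda=E$.} Choose $\xi\in\K$ with
$\Lambda(\xi)\ne0$. The maps $\theta_j(f):=X^jf(\xi+1/X)$ are linear
automorphisms of $\cP_j$, and $\theta_{i+j}(fh)=\theta_i(f)\theta_j(h)$ for
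$f\in\cP_i$ and $h\in\cP_j$. Replace every $\sigma\in\Sigma$ by
$\sigma\circ\theta_{r-1}^{-1}$. This preserves the ranks of all the forms
$B_\ell$ and replaces each locator space by its image under $\theta_E$. The
polynomial $\theta_E(\Lambda)$ has degree exactly $E$.

\emph{Step 2: two relations.} Each $\sigma_j$ vanishes on
$\Lambda\cP_{\Delta-1}$, which is now the set of all multiples of $\Lambda$ in
$\cP_{r-1}$. So $\sigma_j$ is induced by a functional on $\K[X]/(\Lambda)$. Let
$\langle N,f\rangle$ be the coefficient of $X^{E-1}$ in $Nf\bmod\Lambda$. This
pairing on $\K[X]/(\Lambda)$ is nondegenerate, as a nonzero $N$ of degree $i<E$
satisfies $\langle N,X^{E-1-i}\rangle\ne0$. Hence there are polynomials $N_j$
with $\sigma_j(f)=\langle N_j,f\rangle$ for all $f\in\cP_{r-1}$.

Let $\bp^{(1)},\bp^{(2)}$ be given by Lemma~\ref{lem:relations}. The hypothesis
on $E$ is equivalent to $2E/s<\Delta+1$. Since the degrees are integers,
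$d_1+d_2\le\Delta$.

\emph{Step 3: perturbation.} Fix $i\in\{1,2\}$ with $d_i\le\Delta-1$, and fix
$h\in\cP_{\Delta-1-d_i}$. The vector $\bp^{(i)}$ is in the left kernel of
$B_{d_i}(\boldsymbol\sigma)$, because
\[
\sum_j\sigma_j\bigl(p^{(i)}_j\Theta\bigr)
=\Bigl\langle\sum_jp_j^{(i)}N_j,\ \Theta\Bigr\rangle=0
\qquad\text{for all }\Theta\in\cP_{r-1-d_i}.
\]
The polynomial $\Lambda h\in\cP_{r-1-d_i}$ is in the right kernel, because
$p\Lambda h\in\Lambda\cP_{\Delta-1}$ for every $p\in\cP_{d_i}$.

Let $\tau\in\Sigma$ and $1\le j\le s$, and let $\boldsymbol\tau\in\Sigma^s$ have
$\tau$ in position $j$ and zeros elsewhere. By the choice of
$\boldsymbol\sigma$, no form $B_{d_i}(\boldsymbol\sigma+z\boldsymbol\tau)$ has
larger rank than $B_{d_i}(\boldsymbol\sigma)$. Lemma~\ref{lem:tangent} gives
\[
\tau\bigl(\Lambda\,p_j^{(i)}h\bigr)
=B_{d_i}(\boldsymbol\tau)\bigl(\bp^{(i)},\Lambda h\bigr)=0.
\]
By Lemma~\ref{lem:bezout}, the products $p_j^{(i)}h$ span $\cP_{\Delta-1}$. (An
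index $i$ with $d_i=\Delta$ contributes nothing to that span.) Hence every
$\tau\in\Sigma$ vanishes on $\Lambda\cP_{\Delta-1}$, which means
$\Lambda\in\Loc(\Sigma)$.
\end{proof}

\begin{rmk}
The threshold in Theorem~\ref{thm:generic} is sharp. Take $r+1=(s+2)M$ and
$E=sM$, so that $\Delta=2M-1$. Let $\Sigma$ be spanned by
$\tau_0,\dots,\tau_s$, where $\tau_i(f)$ is the coefficient of $X^{(i+1)M-1}$ in
$f$. For $\Lambda=\sum_{i=0}^s\lambda_iX^{iM}$ and $h\in\cP_{2M-2}$, we have
$\tau_i(\Lambda h)=\lambda_ih_{M-1}$, where $h_{M-1}$ is the coefficient of
$X^{M-1}$ in $h$. So any $s$ elements of $\Sigma$ have a nonzero common locator
of this form, while $\Sigma$ has none.
\end{rmk}

We can now prove the main theorem.

\begin{thm}\label{thm:rs}
Let $q$ be any prime power, let $D\subseteq\F_q$ be any set of size $n$, and let
$\cC=\RS(D,k)$ have rate $R=k/n$. Let $t\ge s\ge2$, and let $0\le E<n-k$ be an
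integer with $E<\frac s{s+2}(n-k+1)$. Then
\[
\err_t(\cC,E)\ \le\ \frac{E+1}{q-E-1}\,q^{s-t}
\ \le\ \frac{1-R}{R}\cdot\frac{n}{q^{t-s+1}}.
\]
In particular, this holds whenever $E\le\frac s{s+2}(1-R)n$.
\end{thm}

\begin{proof}
Fix $U\in\F_q^{m\times D}$ and put $e:=E+1-\dim\Loc(U)$. This number does not
change when scalars are extended to $\K$. For an $s\times m$ matrix $A$, the
space $\Loc(AU)$ is the kernel of the $s\Delta\times(E+1)$ matrix $H(A)$ with
entries
\[
H(A)_{(j,a),\,b}=\sum_{i=1}^mA_{j,i}\,\sigma_{\bu_i}(X^{a+b}),
\qquad 1\le j\le s,\quad 0\le a<\Delta,\quad 0\le b\le E.
\]
Since $\Loc(U)\subseteq\Loc(AU)$, we have $\rank\,H(A)\le e$, with equality
exactly when the two locator spaces coincide.

Apply Theorem~\ref{thm:generic} to the $\K$-span of the syndromes
$\sigma_{\bu_i}$. It shows that some $A\in\K^{s\times m}$ attains rank $e$. So
some minor of $H(A)$ of order $e$ is a nonzero polynomial in the entries of $A$,
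of degree at most $E+1$. By the Schwartz--Zippel lemma, it vanishes at a uniform
$A\in\F_q^{s\times m}$ with probability at most $(E+1)/q$. When it does not
vanish, Lemma~\ref{lem:locator} shows that $A$ is not bad. Thus
\[
\err_s(\cC,E)\le\frac{E+1}{q}\le\frac{(1-R)n}{q}\le1-R<1.
\]
Lemma~\ref{lem:amplify} with $\eta=(E+1)/q$ gives the first inequality. The
second follows from $E+1\le(1-R)n$ and $q-E-1\ge Rq$.
\end{proof}

For $s=\lceil2/\varepsilon\rceil$ we have
$\frac s{s+2}(1-R)\ge1-R-\frac2{s+2}>1-R-\varepsilon$, which proves
Theorem~\ref{thm:intro-rs}. In the customary language of affine spaces, the
result reads as follows.

\begin{cor}\label{cor:affine}
Under the assumptions of Theorem~\ref{thm:rs}, let $Q=q^t$ and
$\bu_0,\dots,\bu_m\in\F_q^D$. Suppose that more than a fraction
$2nq^{s-1}/(RQ)$ of the vectors $(z_1,\dots,z_m)\in\F_Q^m$ make
$\bu_0+\sum_iz_i\bu_i$ lie within distance $E$ of the Reed--Solomon code over
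$\F_Q$. Then $\bu_0,\dots,\bu_m$ agree with codewords of $\cC$ on a common set
of size at least $n-E$.
\end{cor}

\begin{proof}
Suppose there is no such set. By Lemma~\ref{lem:extension} and
Theorem~\ref{thm:rs}, the word $\sum_{i=0}^mz_i\bu_i$ is within distance $E$ of
the code for at most a fraction $nq^{s-1}/(RQ)$ of the vectors in $\F_Q^{m+1}$.
Conditioning on $z_0\ne0$ at most doubles this fraction, and dividing by $z_0$
preserves the distance to the code. This contradicts the assumption.
\end{proof}

The size $q^t$ of the output alphabet must grow exponentially in
$1/\varepsilon$. The following example pulls back a short code, as do the
counterexamples in~\cite{BCHKS25,KKH26}. Its proof is in
Appendix~\ref{app:lower}.

\begin{prop}\label{prop:lower}
Let $\phi\in\F_q[X]$ have degree $M\ge1$, and let $D$ be a union of $n_0$ fibers
of $\phi$, each of size $M$. Let $1\le k_0<n_0$, $k=Mk_0$ and $E=n-k-M$. Then
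for every $t\ge1$,
\[
\err_t(\RS(D,k),E)\ge\frac{N}{N+q^t},\qquad\text{where }N=\binom{n_0}{k_0+1}.
\]
\end{prop}

Here the relative radius is $1-R-\varepsilon$ with $\varepsilon=1/n_0$. For
fixed $R$, error at most $1/2$ therefore requires
$t\log q=\Omega_R(1/\varepsilon)$. The hypothesis on $D$ holds for
multiplicative and additive subgroups whose order is a power of two, for every
power of two $n_0\le n$.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.25}
\caption{Bounds for arbitrary evaluation sets in $\F_q$, when the combined word
has symbols in $\F_Q$. For input words over $\F_q$, a matrix challenge is the
same as independent scalar challenges from $\F_Q$.}
\begin{tabular}{@{}lllll@{}}
\toprule
& \textbf{Challenge} & \textbf{Radius} & \textbf{Characteristic} & \textbf{Error}\\
\midrule
\cite{BCHKS25} & scalar & $1-\sqrt R-\varepsilon$ & any & $O_{R,\varepsilon}(n)/Q$\\
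\cite{Jer26,HKS26} & scalar & $1-R-\varepsilon$ & greater than $k$ & $n^{O_{R,\varepsilon}(1)}/Q$\\
This work & matrix & $1-R-\varepsilon$ & any & $q^{\lceil2/\varepsilon\rceil}/(RQ)$\\
\bottomrule
\end{tabular}
\end{table}

\section{Correlated Agreement of Algebraic Geometry Codes}\label{sec:ag}

We now carry the perturbation argument over to curves, with the Riemann--Roch
theorem in place of Lemma~\ref{lem:relations}.

Let $\mathcal X$ be a smooth, projective, absolutely irreducible curve of genus
$g$ over $\F_q$. Let $D$ be a set of $n$ rational points, and let $P\notin D$ be
another rational point. Write $\cL(G)$ for the Riemann--Roch space of a divisor
$G$ over $\K$, and put $\cL_j:=\cL(jP)$. For $0\le a<n$, the one-point code
$\cC\subseteq\F_q^D$ consists of the evaluations of the functions in $\cL_a$
that are defined over $\F_q$. Its designed distance is $d^*:=n-a$. Fix integers
$s\ge2$ and $E$ with
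\begin{equation}\label{eq:ag}
0\le E<\frac{s-1}{s+1}\,d^*-6g,
\qquad\text{and let}\qquad
\ell:=\Bigl\lfloor\frac{d^*-E-1}{2}\Bigr\rfloor.
\end{equation}

\begin{lemma}\label{lem:ag-relations}
Let $Z\subseteq D$ with $|Z|\le E$, and let $e_1,\dots,e_s:Z\to\K$. Call
$\bp\in\cL_\ell^{\,s}$ a \emph{relation} if $\sum_jp_j(x)e_j(x)=0$ for all
$x\in Z$. Then for every point $\xi\in\mathcal X(\K)$, some relation has an
entry outside $\cL(\ell P-\xi)$.
\end{lemma}

\begin{proof}
Since $\ell+1\ge(d^*-E)/2$, condition~\eqref{eq:ag} gives
$(s-1)(\ell+1)>E+3(s+1)g$. In particular $\ell\ge2g$. Let $\mathcal N_i$ be the
space of relations with all entries in $\cL(\ell P-i\xi)$. Then
$\mathcal N_{\ell+1}=0$, while Riemann--Roch gives
\[
\dim\mathcal N_{2g}\ \ge\ s(\ell+1-3g)-E\ >\ \ell+1.
\]
So there is an $i$ with $2g\le i\le\ell$ and
$\dim(\mathcal N_i/\mathcal N_{i+1})\ge2$. Choose a two-dimensional subspace
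$W\subseteq\mathcal N_i$ with $W\cap\mathcal N_{i+1}=0$. Since $i\ge2g$, there
is a function $h\in\cL(i\xi)\setminus\cL((i-1)\xi)$.

For every nonzero $\bp\in W$, the vector $h\bp$ lies in $\cL_\ell^{\,s}$ and has
an entry outside $\cL(\ell P-\xi)$. It satisfies the defining equation at every
$x\in Z\setminus\{\xi\}$, because $h$ is regular there. If $\xi\in Z$, the
equation at $\xi$ is one linear condition on $\bp$, and some nonzero $\bp\in W$
satisfies it.
\end{proof}

\begin{thm}\label{thm:ag}
Assume~\eqref{eq:ag}, and let $b:=\lceil\log_q(2n)\rceil$. Then
$\err_t(\cC,E)\le q^{sb-t}$ for every $t\ge sb$.
\end{thm}

\begin{proof}
Fix $U\in\F_q^{m\times D}$. For $A\in\K^{s\times m}$, let $\by_1,\dots,\by_s$ be
the rows of $AU$, and define the linear map
\[
\Phi_A:\ \cL_{a+\ell}\oplus\cL_\ell^{\,s}\to\K^D,\qquad
(p_0,\bp)\mapsto\Bigl(p_0(x)+\sum_{j=1}^sp_j(x)\by_j(x)\Bigr)_{x\in D}.
\]
Its matrix entries are affine functions of $A$. Suppose that $A$ maximizes the
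rank of $\Phi_A$. Suppose also that $|S|\ge n-E$, and that each $\by_j$ agrees
on $S$ with some $c_j\in\cL_a$. We claim that $S$ explains every row $\bu$ of
$U$.

Apply Lemma~\ref{lem:ag-relations} with $Z=D\setminus S$ and $e_j=\by_j-c_j$.
Every relation $\bp$ gives an element $(-\sum_jp_jc_j,\ \bp)$ of $\ker\Phi_A$.
Replacing $\by_j$ by $\by_j+z\bu$ amounts to changing one entry of $A$, so it
cannot increase the rank. By Lemma~\ref{lem:tangent}, the word $p_j\bu$ lies in
the image of $\Phi_A$. Every word in this image agrees on $S$ with a function in
$\cL_{a+\ell}$. Thus, for each nonzero entry $f$ of a relation, there is
$N_f\in\cL_{a+\ell}$ with $N_f=f\bu$ on $S$.

For two such entries $f,f'$, the function $fN_{f'}-f'N_f\in\cL_{a+2\ell}$
vanishes on $S$. Since $|S|\ge n-E>a+2\ell$, it is zero. So the rational
function $c:=N_f/f$ does not depend on $f$. For each point $\xi$,
Lemma~\ref{lem:ag-relations} lets us take $f\notin\cL(\ell P-\xi)$. This shows
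that $c$ is regular at every $\xi\ne P$, that its pole at $P$ has order at most
$a$, and that $c(\xi)=\bu(\xi)$ for $\xi\in S$. Hence $\bu|_S$ lies in the
$\K$-span of $\cC|_S$. As $\bu$ has entries in $\F_q$, it lies in $\cC|_S$,
which proves the claim.

The rank of $\Phi_A$ is maximal outside the zero set of a nonzero minor, which
has degree at most $n$ in $A$. A uniform $A\in\F_{q^b}^{s\times m}$ lies in this
zero set with probability at most $n/q^b\le1/2$. By Lemma~\ref{lem:extension} we
get $\err_{sb}(\cC,E)\le1/2$, and Lemma~\ref{lem:amplify} finishes the proof.
\end{proof}

\begin{cor}
Fix a square prime power $q$ and $R,\varepsilon>0$ such that
$\rho:=1-R-\varepsilon-\frac{7}{\sqrt q-1}$ is positive. For infinitely many $n$
there is a one-point code over $\F_q$, of length $n$ and rate at least $R$, with
$\err_t(\cC,\lfloor\rho n\rfloor)\le q^{t_0-t}$ for all
$t\ge t_0:=\lceil2/\varepsilon\rceil\lceil\log_q(2n)\rceil$.
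\end{cor}

\begin{proof}
There are curves over $\F_q$ with $n\to\infty$ and
$g/n\to1/(\sqrt q-1)$~\cite{GS95}. Take $a=\lceil Rn\rceil+g$, so that the
dimension is at least $a+1-g\ge Rn$. Let $s=\lceil2/\varepsilon\rceil$. Then
\[
\frac{s-1}{s+1}\,d^*-6g\ \ge\ \Bigl(1-R-\frac2{s+1}\Bigr)n-7g-1,
\]
which exceeds $\rho n$ for large $n$. Apply Theorem~\ref{thm:ag}.
\end{proof}

\section{Correlated Agreement of List-Decodable Linear Codes}\label{sec:list}

When a list-size bound is available, the symmetry argument of
Lemma~\ref{lem:amplify} works without any algebraic structure.

\begin{thm}\label{thm:list}
Let $\cC\subseteq\F_q^D$ be a linear code with at most $L$ codewords in every
Hamming ball of radius $E$, where $E<q$. Then for every $t\ge2$,
\[
\err_t(\cC,E)\le\frac{L}{q-E}\,q^{2-t}.
\]
\end{thm}

\begin{proof}
Fix $U$. Let $\mathcal E$ be the set of matrices $A\in\F_q^{t\times m}$ for
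which some $S\in\Agr_E(AU)\setminus\Agr_E(U)$ is the \emph{entire} set on which
the first row of $AU$ agrees with some codeword. Once the first row of $A$ is
fixed, there are at most $L$ candidates for $S$. For each candidate that does
not explain $U$, the other rows must lie in the proper subspace $V_S$. Hence
$\Pr[A\in\mathcal E]\le Lq^{1-t}$.

Now fix a bad $A$. Choose $S\in\Agr_E(AU)\setminus\Agr_E(U)$ and a matrix $Y$
whose rows are codewords and which equals $AU$ on $S$. Enlarge $S$ to the set of
all zero columns of $AU-Y$. It still does not explain $U$. Let $G$ be uniform in
$\mathrm{GL}_t(\F_q)$. Its first row is a uniform nonzero vector, so it is
orthogonal to a given nonzero column of $AU-Y$ with probability less than $1/q$.
There are at most $E$ such columns. With probability at least $1-E/q$, the first
row of $G(AU-Y)$ therefore vanishes exactly on $S$, and then $GA\in\mathcal E$.

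Since $GA$ is uniform when $A$ is, we obtain
$(1-E/q)\Pr[A\text{ is bad}]\le Lq^{1-t}$.
\end{proof}

\begin{rmk}[Comparison with~\cite{YZ26,GCXK25}]
Let $q\ge2n$. By the Johnson bound, two combinations have error
$O_{\delta,\varepsilon}(1/q)$ at radius $1-\sqrt{1-\delta}-\varepsilon$ for every
linear code of relative distance $\delta$. Random linear codes and random
Reed--Solomon codes have, with high probability, list size $O(1/\varepsilon)$ at
radius $1-R-\varepsilon$ once $q/n$ is large enough in terms of
$\varepsilon$~\cite{AGGLZ25}. For these ensembles, which are the subject
of~\cite{YZ26}, two combinations thus have error $O(1/(\varepsilon q))$,
independently of $n$.
\end{rmk}

\section{Soundness of FRI with Matrix Folding}\label{sec:fri}

Let $D_0,\dots,D_h\subseteq\F_q$, and suppose that for $1\le i\le h$ a quadratic
polynomial $\psi_i$ maps $D_{i-1}$ two-to-one onto $D_i$. The usual examples are
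multiplicative subgroups with $\psi_i=X^2$, and additive subgroups in
characteristic two with $\psi_i=X(X-\beta_i)$ for a nonzero
$\beta_i\in D_{i-1}$. Put $n=|D_0|$ and $n_i=n/2^i$. Let $k=Rn<n$ be a positive
multiple of $2^h$, and let $\cC_i=\RS(D_i,k/2^i)$.

A vector-valued function $f$ on $D_{i-1}$ has a unique decomposition
\[
f(x)=f^{\mathrm e}(\psi_i(x))+x\,f^{\mathrm o}(\psi_i(x)),
\]
and the values of $f^{\mathrm e},f^{\mathrm o}$ at a point are computed from the
values of $f$ at its two preimages. The components of $f$ lie in $\cC_{i-1}$ if
and only if those of $f^{\mathrm e}$ and $f^{\mathrm o}$ lie in $\cC_i$.

\begin{defn}[FRI with matrix folding]
The input is an oracle $f_0:D_0\to\F_q^m$. The parameters are $t$ and $\kappa$.
\begin{enumerate}
\item For $i=1,\dots,h$, let $U_i$ be the matrix whose rows are the components
of $f_{i-1}^{\mathrm e}$ and $f_{i-1}^{\mathrm o}$. The verifier sends a uniform
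matrix $A_i$ over $\F_q$ with $t$ rows and one column for each row of $U_i$. The
prover sends an oracle $f_i:D_i\to\F_q^t$, which should equal $A_iU_i$. The last
function $f_h$ is sent as $t$ polynomials of degree less than $k/2^h$.
\item The verifier repeats the following $\kappa$ times. It picks a uniform
$x_0\in D_0$, sets $x_i=\psi_i(x_{i-1})$, and checks that
$f_i(x_i)=(A_iU_i)(x_i)$ for $1\le i\le h$.
\end{enumerate}
\end{defn}

The protocol has perfect completeness. The prover's messages and the query
pattern have the same form as in FRI over $\F_{q^t}$. The deduction of soundness
from mutual correlated agreement is standard (see~\cite{GMW25}), and we include
it in full.

\begin{thm}\label{thm:fri}
Let $t\ge s\ge2$ and $0<\rho\le\frac s{s+2}(1-R)$. Suppose that no set of more
than $(1-\rho)n$ coordinates explains $f_0$ with respect to $\cC_0$. Then, for
every prover, the verifier accepts with probability at most
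\[
\frac{2n}{q^{t-s+1}}+(1-\rho)^\kappa.
\]
\end{thm}

\begin{proof}
Put $E_i=\lfloor\rho n_i\rfloor$. The matrix $U_i$ is fixed before $A_i$ is
drawn, and $E_i+1\le n_i\le q/2$ for $i\ge1$. By Theorem~\ref{thm:rs}, the
matrix $A_i$ is bad for $U_i$ at radius $E_i$ with probability at most
$2n_i/q^{t-s+1}$. These probabilities sum to at most $2n/q^{t-s+1}$. Assume from
now on that no $A_i$ is bad.

Let $S_0$ be the set of starting points $x_0$ that pass all the checks, and let
$S_i=\psi_i(S_{i-1})$. Suppose that $|S_0|>(1-\rho)n$. Then
$|S_i|>(1-\rho)n_i$, and so $|S_i|\ge n_i-E_i$. We show by downward induction
that $S_i$ explains $f_i$. This holds for $i=h$, since the components of $f_h$
are codewords.

If $S_i$ explains $f_i$, then it explains $A_iU_i$, because the two agree on
$S_i$. As $A_i$ is not bad, $S_i$ explains $U_i$. So $f^{\mathrm e}_{i-1}$ and
$f^{\mathrm o}_{i-1}$ agree on $S_i$ with vectors $c^{\mathrm e},c^{\mathrm o}$
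of polynomials of degree less than $k/2^i$. Then $f_{i-1}$ agrees on $S_{i-1}$
with $c^{\mathrm e}(\psi_i)+Xc^{\mathrm o}(\psi_i)$, which has degree less than
$k/2^{i-1}$. This completes the induction.

Hence $S_0$ explains $f_0$, contrary to the hypothesis. So
$|S_0|\le(1-\rho)n$, and all $\kappa$ repetitions pass with probability at most
$(1-\rho)^\kappa$.
\end{proof}

\begin{cor}
Let $0<\varepsilon<1-R$ and $\lambda\ge1$, and take
\[
t=\Bigl\lceil\frac2\varepsilon\Bigr\rceil
 +\Bigl\lceil\frac{\lambda+2}{\log_2q}\Bigr\rceil,
\qquad
\kappa=\Bigl\lceil\frac{\lambda+1}{\log_2(1/(R+\varepsilon))}\Bigr\rceil.
\]
Then an input at relative distance at least $1-R-\varepsilon$ from the code is
accepted with probability at most $2^{-\lambda}$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:fri} with $s=\lceil2/\varepsilon\rceil$ and
$\rho=1-R-\varepsilon$. Since $n\le q$, each of the two terms is at most
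$2^{-\lambda-1}$.
\end{proof}

\begin{rmk}
For example, let $q=2^{32}$, $n=2^{22}$, $R=1/2$, $t=16$ and $s=12$. Then
$\rho=3/7$, and the first term in Theorem~\ref{thm:fri} is $2^{-137}$. The
second term is below $2^{-128}$ after $159$ repetitions, whereas the Johnson
radius requires $256$. The symbols here have $512$ bits, so the effect on total
proof size depends on the cost of a symbol relative to that of a query.
\end{rmk}

\begin{thebibliography}{BCPZZ26}
\small

\bibitem[ABF26]{ABF26} G.~Arnon, D.~Boneh, and G.~Fenzi. Open problems in list
decoding and correlated agreement. IACR ePrint 2026/680.

\bibitem[ACFY25]{ACFY25} G.~Arnon, A.~Chiesa, G.~Fenzi, and E.~Yogev. WHIR:
Reed--Solomon proximity testing with super-fast verification. EUROCRYPT 2025.

\bibitem[AGG26]{AGG26} O.~Alrabiah, R.~Goyal, and V.~Guruswami. Combinatorial
limitations of list-decoding Reed--Solomon codes. arXiv:2611.07607.

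\bibitem[AGGLZ25]{AGGLZ25} O.~Alrabiah, Z.~Guo, V.~Guruswami, R.~Li, and
Z.~Zhang. Random Reed--Solomon codes achieve list-decoding capacity with
linear-sized alphabets. \emph{Advances in Combinatorics}, 2025.

\bibitem[AHIV17]{AHIV17} S.~Ames, C.~Hazay, Y.~Ishai, and
M.~Venkitasubramaniam. Ligero: Lightweight sublinear arguments without a trusted
setup. CCS 2017.

\bibitem[BBHR18]{BBHR18} E.~Ben-Sasson, I.~Bentov, Y.~Horesh, and M.~Riabzev.
Fast Reed--Solomon interactive oracle proofs of proximity. ICALP 2018.

\bibitem[BCGM26]{BCGM26} S.~Bordage, A.~Chiesa, Z.~Guan, and I.~Manzur. All
polynomial generators preserve distance with mutual correlated agreement. CCC
2026.

\bibitem[BCHKS25]{BCHKS25} E.~Ben-Sasson, D.~Carmon, U.~Hab\"ock, S.~Kopparty,
and S.~Saraf. On proximity gaps for Reed--Solomon codes. ECCC TR25-169.

\bibitem[BCIKS23]{BCIKS23} E.~Ben-Sasson, D.~Carmon, Y.~Ishai, S.~Kopparty, and
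S.~Saraf. Proximity gaps for Reed--Solomon codes. \emph{J. ACM}, 2023.

\bibitem[BCPZZ26]{BCPZZ26} J.~Brakensiek, Y.~Chen, A.~Putterman, Z.~Zhang, and
K.~Z.~Zheng. Algorithmic list decoding of Reed--Solomon codes up to capacity.
arXiv:2609.08005.

\bibitem[BGKS20]{BGKS20} E.~Ben-Sasson, L.~Goldberg, S.~Kopparty, and S.~Saraf.
DEEP-FRI: Sampling outside the box improves soundness. ITCS 2020.

\bibitem[BKY03]{BKY03} D.~Bleichenbacher, A.~Kiayias, and M.~Yung. Decoding of
interleaved Reed Solomon codes over noisy data. ICALP 2003.

\bibitem[CS25]{CS25} E.~Crites and A.~Stewart. On Reed--Solomon proximity gaps
conjectures. IACR ePrint 2025/2046.

\bibitem[CWYZ26]{CWYZ26} A.~Chiesa, G.~Weissenberg, E.~Yogev, and K.~Z.~Zheng.
Affine combiners for Reed--Solomon proximity gaps. arXiv:2611.15128.

\bibitem[DKT26]{DKT26} Dao, Kominers, and Thaler. Preprint, 2026. Cited as
described in~\cite[Section~1.2]{CWYZ26}.

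\bibitem[DKTZ26]{DKTZ26} Dao, Kominers, Thaler, and Zheng. Preprint, 2026. Cited
as described in~\cite[Section~1.2]{CWYZ26} and~\cite[Section~1]{AGG26}.

\bibitem[Fla62]{Fla62} H.~Flanders. On spaces of linear transformations with
bounded rank. \emph{J. London Math. Soc.}, 37, 1962.

\bibitem[FS26]{FS26} Frigo and shelat. Polygero. Preprint, 2026. Cited as
described in~\cite[Section~1.2]{CWYZ26}.

\bibitem[GCXK25]{GCXK25} Y.~Gao, D.~Cai, Y.~Xu, and H.~Kan. From
list-decodability to proximity gaps. IACR ePrint, 2025.

\bibitem[GG25]{GG25} R.~Goyal and V.~Guruswami. Optimal proximity gaps for
subspace-design codes and (random) Reed--Solomon codes. ECCC TR25-166.

\bibitem[GGSW26]{GGSW26} R.~Goyal, V.~Guruswami, Y.~Sun, and M.~Wootters.
Locality of curve-decoding and improved proximity gaps. arXiv:2607.08516.

\bibitem[GMW25]{GMW25} A.~Garreta, N.~Mohnblatt, and B.~Wagner. A simplified
round-by-round soundness proof of FRI. IACR ePrint, 2025.

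\bibitem[GS95]{GS95} A.~Garcia and H.~Stichtenoth. A tower of Artin--Schreier
extensions of function fields attaining the Drinfeld--Vl\u{a}du\c{t} bound.
\emph{Invent. Math.}, 121, 1995.

\bibitem[GW01]{GW01} B.~G\"artner and E.~Welzl. A simple sampling lemma:
Analysis and applications in geometric optimization. \emph{Discrete Comput.
Geom.}, 25, 2001.

\bibitem[HKS26]{HKS26} P.~Harsha, M.~Kumar, and R.~Saptharishi. Reed--Solomon
codes at capacity: Algorithmic list-decoding and proximity gaps.
arXiv:2610.08610.

\bibitem[Iar04]{Iar04} A.~Iarrobino. Hilbert functions of Gorenstein algebras
associated to a pencil of forms. arXiv:math/0412361.

\bibitem[Jer26]{Jer26} F.~G.~Jeronimo. Algorithmic list decoding at capacity and
optimal proximity gaps for Reed--Solomon codes. arXiv:2609.05870.

\bibitem[KKH26]{KKH26} D.~Krachun, S.~Kazanin, and U.~Hab\"ock. Failure of
proximity gaps close to capacity. IACR ePrint 2026/782.

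\bibitem[LXYZ26]{LXYZ26} S.~Li, C.~Xing, C.~Yuan, and R.~Zhu. On proximity gaps
for one-point algebraic geometric codes. arXiv:2610.39256.

\bibitem[RVW13]{RVW13} G.~Rothblum, S.~Vadhan, and A.~Wigderson. Interactive
proofs of proximity: Delegating computation in sublinear time. STOC 2013.

\bibitem[SSB09]{SSB09} G.~Schmidt, V.~Sidorenko, and M.~Bossert. Collaborative
decoding of interleaved Reed--Solomon codes and concatenated code designs.
\emph{IEEE Trans. Inf. Theory}, 55, 2009.

\bibitem[YZ26]{YZ26} C.~Yuan and R.~Zhu. A syndrome-space approach to proximity
gaps and correlated agreement for random linear codes and random Reed--Solomon
codes. arXiv:2605.07595.

\bibitem[Zan05]{Zan05} F.~Zanello. Partial derivatives of a generic subspace of
a vector space of forms: Quotients of level algebras of arbitrary type.
arXiv:math/0502466.

\bibitem[Zhu26]{Zhu26} M.~Zhu. Superpolynomial lists for Reed--Solomon codes
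over binary extension fields. arXiv:2610.15815.

\end{thebibliography}

\appendix
\section{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

\begin{proof}
Let $T=\phi(D)$, and let the rows of $U$ be the indicator functions of the $n_0$
fibers. The combination with coefficient vector $\mathbf a\in\F_q^T$ is the word
$x\mapsto a_{\phi(x)}$.

Fix $I\subseteq T$ with $|I|=k_0+1$, and put $S=D\cap\phi^{-1}(I)$, so that
$|S|=k+M=n-E$. Let $w\in\cP_{k_0}$ interpolate $\mathbf a$ on $I$. On $S$, the
word $\mathbf aU$ agrees with $w(\phi)$, which has degree at most $k<|S|$. Hence
$S$ explains $\mathbf aU$ if and only if $\deg w<k_0$, that is,
\[
\sum_{y\in I}a_y\prod_{y'\in I\setminus\{y\}}(y-y')^{-1}=0.
\]
This linear form has support exactly $I$. So $S$ does not explain $U$, and the
forms attached to two different sets $I$ are linearly independent.

Let $W$ be the number of sets $I$ whose form vanishes on all $t$ rows of a
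uniform matrix $A$. It is a sum of $N$ pairwise independent indicators, each of
mean $q^{-t}$, and $A$ is bad whenever $W>0$. With $\mu=Nq^{-t}$, the
Cauchy--Schwarz inequality gives
\[
\Pr[W>0]\ \ge\ \frac{(\mathbb E\,W)^2}{\mathbb E\,W^2}
\ \ge\ \frac{\mu^2}{\mu+\mu^2}=\frac{N}{N+q^t}.\qedhere
\]
\end{proof}

\end{document}
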